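\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\SE}{\mathcal{E}}
\newcommand{\SG}{\mathcal{G}}
\newcommand{\SH}{\mathcal{H}}
\newcommand{\SM}{\mathcal{M}}
\newcommand{\SO}{\mathcal{O}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\SW}{\mathcal{W}}
\newcommand{\fM}{\mathfrak{M}}
\newcommand{\fN}{\mathfrak{N}}
\newcommand{\fU}{\mathfrak{U}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Bun}{\operatorname{Bun}}
\newcommand{\too}{\longrightarrow}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\numberwithin{equation}{section}

\begin{document}

\title[Quadric Hecke cycles and Picard bundles]{Quadric Hecke cycles
and stability of orthogonal Picard bundles}
\author{Claude}
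\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Biswas and G\'omez that the
projectivized Picard bundle on a moduli space of orthogonal bundles is
stable. It consists in evaluating a determinant along a line or a
conic in the moduli stack, and it needs no relation between the genus
and the rank.
\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a compact connected Riemann surface of genus $g$, and let
$L$ be a line bundle on it. Consider vector bundles $E$ of rank
$r\geq 3$ and degree $d$ carrying a nondegenerate symmetric form with
values in $L$. If $d$ is large, the spaces $\PP(H^0(E))$ form a
projective bundle over the moduli space, the \emph{projectivized
Picard bundle}. Biswas and G\'omez proved that it is stable when
$d>(2g-1)r$, assuming $g>n$ for $r=2n+1$ and $g>n+1$ for $r=2n$
\cite[Theorem 5.3]{BG}. As in \cite{BBGN}, they restrict a subsheaf of
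the Picard bundle to a Hecke cycle. Much of their work goes into
finding cycles which consist of stable bundles and are in general
position with respect to the subsheaf.

Our observation is that neither property is needed. Restricting
sections to a divisor of $X$ maps the determinant of the subsheaf to a
vector bundle, and this map is defined on the whole moduli stack. It
can therefore be pulled back to any curve through one good point,
however bad the other points of the curve are. We use a line, or a
conic if $r=3$, in a quadric of Hecke transforms. This proves
stability for all $g\geq 2$ and $r\geq 3$, on every component and for
every polarization (Theorem \ref{main}). As in \cite{BG}, the known
computation of the Picard group is taken from the literature.

The transformation we use is the analogue for bundles of Kneser's
neighboring lattices. It was studied by Abe \cite{Ab} and by Pauly and
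Zelaci \cite{PZ}; for orthogonal Hecke curves see also \cite{CCL}. The
idea of testing stability on the whole stack appears, for the
Poincar\'e bundle, in \cite{BGH}. Wang and Wen \cite{WW} have recently
bounded degrees on Hecke curves through the vanishing of sections at
the Hecke point, as we do. They use curves in general position, and
their theorem concerns the cohomology of bundles of degree zero, so it
does not include the present one. A comparison with \cite{BG} closes
the article.

\section{Preliminaries}

Fix $g\geq 2$, $r\geq 3$ and $L$. An \emph{orthogonal bundle} is a
vector bundle $E$ of rank $r$ with a nondegenerate symmetric form
$\varphi:E\otimes E\too L$. Its degree is $d=r\deg(L)/2$. It is
\emph{stable} (respectively, \emph{semistable}) if $\mu(F)<\mu(E)$
(respectively, $\mu(F)\leq\mu(E)$) for all nonzero isotropic
subbundles $F$, where $\mu$ is the slope. Let $\overline{\SM}_L$ be
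the moduli space of semistable orthogonal bundles; its connected
components are normal projective varieties. Let $\SM^0_L$ be the open
subset of stable bundles whose automorphisms are all scalar. The
following lemma goes back to Ramanan \cite{Ra}.

\begin{lemma}\label{underlying}
If $(E,\varphi)$ is semistable, then so is the vector bundle $E$. If
$(E,\varphi)\in\SM^0_L$, then $E$ is a stable vector bundle.
\end{lemma}

\begin{proof}
If $E$ is not stable, it has a proper stable subbundle $F$ with
$\mu(F)\geq\mu(E)$, and we can take $\mu(F)>\mu(E)$ if $E$ is not
semistable. The stable bundle $F^\vee\otimes L$ has slope
$2\mu(E)-\mu(F)\leq\mu(F)$. So either the map $F\too F^\vee\otimes L$
induced by $\varphi$ is zero, or it is an isomorphism and
$\mu(F)=\mu(E)$. In the first case $F$ is isotropic. In the second,
$E=F\oplus F^\perp$ has the automorphism $(1,-1)$. Both assertions
follow.
\end{proof}

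Let $\fM$ be a connected component of the stack of \emph{all}
orthogonal bundles, with isometries as morphisms. It is smooth, hence
irreducible. Write $\SM^0\subset\overline{\SM}$ for the corresponding
components of $\SM^0_L\subset\overline{\SM}_L$. The part of $\fM$
over $\SM^0$ is a $\{\pm1\}$--gerbe. Let $\SE$ be the universal bundle
on $X\times\fM$, and let $\pi$ be the projection to $\fM$. For an
effective divisor $D$ on $X$, put
$$
\SW=\pi_*\SE\,,\qquad \SE_D=\pi_*(\SE|_{D\times\fM})\,,\qquad
\Theta=(\det R\pi_*\SE)^{-1}\,.
$$
The sheaf $\SW$ is coherent and torsion-free. The sheaves $\SE_D$ and
$\Theta$ are locally free on all of $\fM$, and their formation commutes
with any base change.

By a \emph{semistable family} we mean a morphism
$\gamma:\Gamma\too\fM$, from a smooth connected projective curve,
which parameterizes semistable bundles. We will use three known
results.
\begin{itemize}
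\item[(A)] For a semistable family, $\deg\gamma^*\Theta\geq 0$, with
equality only if the induced map to the moduli space of semistable
vector bundles is constant. This is the ampleness of the theta bundle
on the moduli space with fixed determinant \cite{DN}. (That bundle
pulls back to a positive multiple of $\Theta$ modulo torsion, because
$(\det\SE)^2$ is the pullback of $L^r$.)

\item[(B)] Let $\SG$ be a semisimple group scheme, with simply
connected almost simple fibers, over a smooth connected projective
complex curve. Then the stack $\Bun_\SG$ of $\SG$--torsors is
connected, and $\Pic(\Bun_\SG)=\ZZ$ \cite[Theorems 2 and 3]{He}.

\item[(C)] If $\fN_1$ and $\fN_2$ are stacks of rank two bundles on
$X$ with fixed determinants, then
$\Pic(\fN_1\times\fN_2)=\Pic\fN_1\oplus\Pic\fN_2=\ZZ^2$
\cite{BLS}, \cite{BHo}.
\end{itemize}

\section{Hecke cycles}

Take $(E,\varphi)\in\SM^0$ and $x\in X$. Choose a local parameter $t$
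and a trivialization of $L$ at $x$. By a \emph{frame} we mean a basis
$e_1,\cdots,e_r$ of the completed stalk of $E$ at $x$, over
$\CC[[t]]$, such that $\varphi(e_i,e_j)=\delta_{i+j,r+1}$. By Hensel's
lemma, every basis of the fiber $E_x$ with this Gram matrix extends to
a frame. Given a frame, set
$$
f_1=te_1\,,\qquad f_i=e_i\quad(1<i<r)\,,\qquad f_r=t^{-1}e_r\,.
$$
These vectors have the same Gram matrix. Let $T$ be their
$\CC$--linear span, let $Y\subset\PP(T)$ be the quadric of isotropic
lines, and let $\cS=\SO_Y(-1)\subset T\otimes\SO_Y$ be the
tautological line bundle.

For $\ell\in Y$, let $E_\ell$ be the vector bundle which equals $E$
away from $x$ and whose completed stalk at $x$ is
$$
t^{-1}\ell\,\oplus\,\ell^\perp\,\oplus\,tT[[t]]\,\subset\,T((t))\,.
$$
For $\ell_0=\CC f_1$ this is the module generated by the $e_i$, so
$E_{\ell_0}=E$. The orthogonal group of $T$ is transitive on $Y$, so
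every $(E_\ell,\varphi)$ is an orthogonal bundle with values in $L$.
Let $E_-\subset E_+$ be the bundles defined in the same way by
$tT[[t]]\subset t^{-1}T[[t]]$. The inverse image of the subbundle
$t^{-1}\cS\oplus\cS^\perp$ of $(E_+/E_-)\otimes\SO_Y$ is a flat family
$\SE_Y\subset p_X^*E_+$ on $X\times Y$ with fibers $E_\ell$, and
\begin{equation}\label{family}
0\too p_X^*E_-\too\SE_Y\too t^{-1}\cS\oplus\cS^\perp\too 0
\end{equation}
is exact, the last term being a sheaf on $2x\times Y$. As $Y$ is
connected, we get a \emph{Hecke morphism}
$$
\Psi:Y\too\fM\,,\qquad \Psi(\ell_0)=(E,\varphi)\,.
$$
The bundles $E_\ell$ need not be semistable. Since
$\det\cS^\perp\cong\cS$, the sequence \eqref{family} gives
\begin{equation}\label{theta}
\Psi^*\Theta\cong\SO_Y(2)\,.
\end{equation}

Take $j\in\{2,r-1\}$. If $r\geq4$, put $P=\langle f_1,f_j\rangle$ and
$c=1$. If $r=3$, put $P=T$ and $c=2$. Then
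$$
C_j=Y\cap\PP(P)\cong\PP^1
$$
is a line or a conic through $\ell_0$, of degree $c$. A line bundle on
$Y$ is ample if it has positive degree on these curves: for $r=3$ the
curve is $Y$ itself, for $r=4$ we have one line of each ruling, and
for $r\geq5$ we have $\Pic Y=\ZZ$.

To $C_j$ we attach the following linear forms in $s\in H^0(E)$, each
with a \emph{weight}:
\begin{equation}\label{forms}
\begin{array}{ll}
\alpha_r(s)=\varphi(s,e_r)|_{t=0} & \text{of weight } c,\\[2pt]
\alpha_j(s)=\varphi(s,e_j)|_{t=0} & \text{of weight } 1,\\[2pt]
\alpha'_r(s)=\frac{d}{dt}\varphi(s,e_r)|_{t=0}\quad &
\text{of weight } 1 \text{ (only if } r=3).
\end{array}
\end{equation}

For a coherent subsheaf $\SH\subset\SW$ of rank $h$, the sheaf
$\det\SH=(\bigwedge^h\SH)^{\vee\vee}$ is a line bundle on all of
$\fM$, because $\fM$ is smooth. The next proposition is the main step.

\begin{proposition}\label{bound}
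Suppose that $\SW$ is a vector bundle near $(E,\varphi)$, with fiber
$H^0(E)$, and that $\SH$ is a subbundle near this point, with fiber
$V\subset H^0(E)$. If some of the forms \eqref{forms}, of total weight
$w$, are linearly independent on $V$, then
$$
\deg(\Psi^*\det\SH)|_{C_j}\leq -w\,.
$$
\end{proposition}

\begin{proof}
On $C_j$ we have $\cS=\SO_{\PP^1}(-c)$. The bundle $(P/\cS)^\vee$ has
rank $c$ and degree $-c$, and it has no nonzero section because $C_j$
spans $\PP(P)$. So it is $\SO_{\PP^1}(-1)^{\oplus c}$. Now
\eqref{family} and the pairing of $\cS^\perp$ with $P/\cS$ give a map
$$
(\Psi^*\SE_{2x})|_{C_j}\too\cS\oplus(P/\cS)^\vee
\cong\SO_{\PP^1}(-c)\oplus\SO_{\PP^1}(-1)^{\oplus c}\,.
$$
Expand a section of $E$ as $s=t^{-1}s_{-1}+s_0+\cdots$ with
$s_i\in T$. At $\ell_0$ this map sends $s$ to
$(s_{-1},\varphi(s_0,\cdot)|_P)$, and
$$
\alpha_r(s)=\varphi(s_{-1},f_r)\,,\qquad
\alpha_j(s)=\varphi(s_0,f_j)\,,\qquad
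\alpha'_r(s)=\varphi(s_0,f_r)\,.
$$
Hence each form of weight $m$ in \eqref{forms} is induced, at
$\ell_0$, by a homomorphism
$(\Psi^*\SE_{2x})|_{C_j}\too\SO_{\PP^1}(-m)$.

A section vanishing on $X\setminus\{x\}$ is zero. So the given forms
can be completed to a basis of $V^\vee$ using linear forms on $E|_{D'}$,
for some reduced divisor $D'$ not containing $x$. The family $\SE_Y$ is
constant away from $x$, so these new forms extend to homomorphisms
$\Psi^*\SE_{D'}\too\SO_Y$. Put $D=2x+D'$. The exterior product of all
$h$ homomorphisms is a map
\begin{equation}\label{wedge}
\textstyle\bigwedge^h(\Psi^*\SE_D)|_{C_j}\too\SO_{\PP^1}(-w)\,.
\end{equation}

On the other hand, the restriction map $\SH\subset\SW\too\SE_D$ gives
$\bigwedge^h\SH\too\bigwedge^h\SE_D$. Its target is locally free, so
taking double duals we obtain
$$
\textstyle\det\SH\too\bigwedge^h\SE_D
$$
on the whole of $\fM$. Pull this back to $C_j$ and compose with
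\eqref{wedge}. The result is a map of line bundles
$(\Psi^*\det\SH)|_{C_j}\too\SO_{\PP^1}(-w)$. At $\ell_0$ it is the
exterior product of a basis of $V^\vee$, so it is nonzero.
\end{proof}

It remains to pass from $Y$ to other curves. This is immediate when
the Picard number is one, which can fail only for $r=4$.

\begin{proposition}\label{test}
Let $\Lambda$ be a line bundle on $\fM$ such that $\Psi^*\Lambda$ is
ample. Then $\deg\gamma^*\Lambda>0$ for every semistable family
$\gamma$ with $\deg\gamma^*\Theta>0$.
\end{proposition}

\begin{proof}
Let $\SG$ be the simply connected cover of the group scheme
$\mathrm{SO}(E,\varphi)$ over $X$. Twisting $E$ by torsors defines
$p:\Bun_\SG\too\fM$. A lift through $p$ is a choice of orientation and
of spin structure relative to $E$, so $p$ is a $\{\pm1\}$--gerbe over
a finite \'etale cover of $\fM$. Thus $p^*$ is injective on
$\Pic\otimes\QQ$, and $\gamma$ lifts after a finite cover of $\Gamma$.

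If $r\neq4$, then (B) applies to $\SG$. If $r=4$ and
$\det E\not\cong L^2$, then $\SG$ is the Weil restriction of a form of
$\mathrm{SL}_2$ on the connected \'etale double cover defined by
$\det E\otimes L^{-2}$, and (B) applies on that cover. In both cases
\eqref{theta} shows that $\Lambda=a\Theta$ in $\Pic(\fM)\otimes\QQ$
with $a>0$, and we are done.

Now let $r=4$ and $\det E\cong L^2$. The structure group of $E$
reduces to $(\mathrm{GL}_2\times\mathrm{GL}_2)/\CC^*$, so by Tsen's
theorem $E=A_1\otimes A_2$, with $A_i$ of rank two and $\varphi$ the
product of the two exterior products. Then
$\Bun_\SG=\fN_1\times\fN_2$ as in (C), and $p$ is the tensor product.
After possibly exchanging $A_1$ and $A_2$, the frame is
$(u_1\otimes v_1,\,u_1\otimes v_2,\,-u_2\otimes v_1,\,u_2\otimes v_2)$
for suitable bases of their completed stalks. So
$T=t^{-1}T_1\otimes T_2$, where $T_1=\langle tu_1,u_2\rangle$ and
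$T_2=\langle tv_1,v_2\rangle$. For $\ell=t^{-1}\ell_1\otimes\ell_2$,
the completed stalk of $E_\ell$ is
$$
(t^{-1}\ell_1\oplus T_1[[t]])\otimes(t^{-1}\ell_2\oplus T_2[[t]])\,.
$$
Hence $\Psi$ lifts to a product of two maps $\PP(T_i)\too\fN_i$.

Write $p^*\Theta=\Theta_1+\Theta_2$, with $\Theta_i$ coming from
$\fN_i$. By \eqref{theta}, these classes have bidegrees $(2,0)$ and
$(0,2)$ on $Y=\PP(T_1)\times\PP(T_2)$. So by (C),
$p^*\Lambda=a_1\Theta_1+a_2\Theta_2$ with rational $a_1,a_2>0$. The
degree of $\Theta_i$ on a lift of $\gamma$ is the degree of $\Theta$
on the family obtained by freezing the other factor. It is nonnegative
by (A), since a tensor product is semistable exactly when both factors
are. Therefore
$\deg\gamma^*\Lambda\geq\min(a_1,a_2)\deg\gamma^*\Theta>0$.
\end{proof}

\section{Stability of the Picard bundle}

Assume that $d>(2g-1)r$, and put $N=d-r(g-1)$, so that $N>rg$. A
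semistable $E$ has $H^1(E)=0$. Hence on the semistable locus $\SW$ is a
vector bundle of rank $N$, with fibers $H^0(E)$ and determinant
$\Theta^{-1}$. The bundle $\PP(\SW)$ descends to $\SM^0$, and this is
the projectivized Picard bundle $P^{\mathrm{PGL}}$.

Let us spell out what stability means. Call an open subset \emph{big}
if its complement has codimension at least two. A reduction of
$P^{\mathrm{PGL}}$ to a maximal parabolic subgroup, over a big open
subset $U\subset\SM^0$, gives a subbundle $\SH\subset\SW$ of rank
$0<h<N$ over the inverse image $\fU\subset\fM$ of $U$. Extend $\SH$ to
a coherent subsheaf on $\fM$, by taking all local sections of $\SW$
which lie in $\SH$ over $\fU$, and set
$$
\Lambda=(\det\SH)^{-N}\otimes\Theta^{-h}\,.
$$
Over $\fU$ we have $\Lambda^{-1}=\det\mathcal{H}om(\SW/\SH,\SH)$, and
the line bundles given by the nontrivial dominant characters of the
parabolic subgroup are positive rational multiples of this one. Degrees
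with respect to a polarization of $\overline{\SM}$ are computed on a
general complete intersection curve. A finite cover of this curve lifts
to a semistable family $\gamma$. Thus $P^{\mathrm{PGL}}$ is
\emph{stable} if, for every reduction,
\begin{equation}\label{goal}
\deg\gamma^*\Lambda>0\,.
\end{equation}

This is the definition used in \cite{BG} whenever $\SM^0$ is big in
$\overline{\SM}$, because the curve then lies in $U$. A point of
$\overline{\SM}\setminus\SM^0$ is represented by an orthogonal sum of
bundles of ranks $r_1,r_2>0$, or by $F\oplus(F^\vee\otimes L)$ with $F$
of rank $n=r/2$. Orthogonal bundles of rank $m$ have at most
$\binom m2(g-1)+\delta_{m,2}$ moduli, so these loci have codimension
at least $r_1r_2(g-1)-\delta_{r_1,2}-\delta_{r_2,2}$ and
$n(n-1)(g-1)-1$ respectively. Hence $\SM^0$ is big unless $g=2$ and
$r\leq4$. In those two cases the complement can contain a divisor, and
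a line bundle on $U$ has no degree until it is extended. There we use
the canonical extension $\Lambda$, and take \eqref{goal}, for all lifts
$\gamma$, as the definition.

\begin{theorem}\label{main}
Let $g\geq2$, $r\geq3$ and $d>(2g-2)r+r$. Then the projectivized
Picard bundle $P^{\mathrm{PGL}}$ is stable on every component of
$\SM^0_L$, with respect to every polarization.
\end{theorem}

\begin{proof}
Let $\SH$, $\Lambda$ and $\gamma$ be as above. A stable vector bundle
has at most one nondegenerate form with values in $L$, up to a scalar.
So by Lemma \ref{underlying} the family $\gamma$ contains
nonisomorphic stable vector bundles, and (A) gives
$\deg\gamma^*\Theta>0$. By Proposition \ref{test}, it is enough to find
one Hecke morphism for which $\Psi^*\Lambda$ has positive degree on
the curves $C_j$.

Fix any $(E,\varphi)\in U$, and let $V\subset H^0(E)$ be the fiber of
$\SH$. In the situation of Proposition \ref{bound}, the degree of
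$\Psi^*\Lambda$ on $C_j$ is at least $Nw-2ch$, by \eqref{theta}. So for
each $j$ we need forms in \eqref{forms} which are independent on $V$
and whose total weight satisfies
\begin{equation}\label{need}
\frac{w}{2c}>\frac hN\,.
\end{equation}
Let $k\geq 1$ be the rank of the subsheaf of $E$ generated by $V$. Then
\begin{equation}\label{rank}
\frac hN<\frac kr\,.
\end{equation}
This is clear if $k=r$, and otherwise it follows from Lemma
\ref{sections} below. Choose $x$ general, so that the image
$V_x\subset E_x$ of $V$ has dimension $k$. Then choose a frame whose
value at $x$ is general. The isotropic vectors span $E_x$, so $e_r(x)$
avoids any proper subspace given in advance.

First suppose that $k\leq r/2$. As $e_r(x)\notin V_x^\perp$, the form
$\alpha_r$ is nonzero on $V$. So we can take $w=c$, and \eqref{need}
follows from \eqref{rank}.

Next suppose that $k>r/2$ and $r\geq4$. Then $k\geq3$, so
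$\PP(V_x^\perp)$ has dimension at most $r-4$. It therefore meets the
quadric of isotropic lines of $E_x$ in codimension at least two. This
quadric is homogeneous under $\mathrm{SO}(E_x)$, so a general translate
of a line in it misses $\PP(V_x^\perp)$, by Kleiman's transversality
theorem. Thus $\langle e_j(x),e_r(x)\rangle\cap V_x^\perp=0$ for both
values of $j$, which says that $\alpha_r$ and $\alpha_j$ are
independent on $V$. So $w=2=2c$, and \eqref{need} holds.

Finally suppose that $r=3$ and $k\geq2$. The plane
$\langle e_2(x),e_3(x)\rangle=e_3(x)^\perp$ meets $V_x^\perp$ only in
zero, because $\dim V_x^\perp\leq1$. So $\alpha_3$ and $\alpha_2$ are
independent on $V$, and $w=3$ settles the case $h/N<3/4$. If
$h/N\geq3/4$, then $k=3$ by \eqref{rank}, and $h>3$ because $N>6$. Take
linearly independent $\sigma_1,\cdots,\sigma_4\in V$ such that the
first three generate $E$ generically. Then
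$\sigma_4=\sum_{i\leq3}z_i\sigma_i$, where the meromorphic functions
$z_i$ are not all constant. Since $x$ is general, the section
$$
s=\sigma_4-\sum_{i\leq3}z_i(x)\sigma_i\,\in\,V
$$
has a simple zero at $x$. Hence $\alpha_3(s)=\alpha_2(s)=0$, while
$\alpha'_3(s)\neq0$ for a general frame. So all three forms are
independent on $V$, we have $w=4=2c$, and \eqref{need} holds.
\end{proof}

The lemma used above is a strict form of \cite[Lemma 5.4]{BG}. We prove
it by a standard induction with Serre duality.

\begin{lemma}\label{sections}
Let $E$ be a stable vector bundle of rank $r$ and degree $d>(2g-1)r$.
Then $h^0(F)<kN/r$ for every subsheaf $F\subset E$ of rank $0<k<r$.
\end{lemma}

\begin{proof}
If $H^1(F)=0$, then
$$
h^0(F)=k(\mu(F)+1-g)<k(\mu(E)+1-g)=kN/r\,.
$$
Otherwise there is a nonzero map $F\too K_X$. Its kernel $F'$ has rank
$k-1$, so $h^0(F')\leq(k-1)N/r$ by induction (if $k=1$, then $F'=0$).
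As $g<N/r$, we get $h^0(F)\leq h^0(F')+g<kN/r$.
\end{proof}

We end by comparing the two proofs. In \cite{BG} the subsheaf itself
is restricted to a Hecke cycle, which is a Grassmannian of maximal
isotropic subspaces. The cycle has to lie in the stable locus. This
requires the density of $(n,n)$--stable bundles, proved by a dimension
count over parabolic reductions, and that count is the source of the
bound on the genus. The cycle must also meet the complement of $U$ in
codimension at least two. In Proposition \ref{bound} only a line bundle
and a homomorphism are restricted. Both exist on all of $\fM$, so these
two steps disappear.

The choice of cycle accounts for the remaining simplifications. The
quadric $Y$ is the same for even and odd rank, so degenerate forms
never occur. The only bundles on it that we need are sums of line
bundles on $\PP^1$, so the theorem of Ramanan and Umemura on
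homogeneous bundles is not used. Finally, the proof of Lemma
\ref{sections} uses neither Harder--Narasimhan filtrations nor
Clifford's theorem.

\end{document}
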